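\documentclass[a4paper,11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand\rt{\text{\o}}
\newcommand\harm{\mathsf{HARM}}
\newcommand\GW{\mathbf{GW}}
\newcommand\Pa{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Pq{\mathrm{P}}
\newcommand\Shift{\mathrm{S}}
\newcommand\rp{\mathsf{rp}}
\newcommand\one{\mathbf{1}}
\newcommand\glue{\mathbin{\triangleleft}}
\newcommand\dd{\mathop{}\!\mathrm{d}}
\newcommand\hausd{\dim_{\mathrm{H}}}

\title{A Short Proof of the Dimension Drop for Random Walks on Weighted
Galton-Watson Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
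We give a short proof of Rousselin's theorem on the harmonic measure of a
transient random walk in a random environment on a Galton-Watson tree,
including his formula for its dimension. One convolution identity shows that
the density in this formula is bounded and invariant. The dimension drop then
follows from Jensen's inequality, applied to the density itself.
\end{abstract}

\noindent\emph{AMS subject classifications:} Primary 60J50, 60J80; secondary
60K37, 37A50.

\section*{Introduction}

A transient nearest-neighbour random walk on a rooted tree $t$ escapes to
infinity along a random ray $\Xi=(\Xi_0,\Xi_1,\dotsc)$. The law $\harm_t$ of
this ray, a probability on the boundary $\partial t$, is the \emph{harmonic
measure}. Even when it charges every open set, it can be carried by a set of
smaller Hausdorff dimension than $\partial t$. This is known as a
\emph{dimension drop}.

On Galton-Watson trees, the drop was discovered by Lyons, Pemantle and Peres,
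first for simple random walk \cite{LPP95} and then for $\lambda$-biased walks
\cite{LPP96}. Rousselin \cite{R17} extended it to the random environments of
\cite{LP92,Faraud}, which we now describe.

Let $N\geq1$ be a random integer, with $p_k\coloneqq\Pa(N=k)$, $p_1<1$ and
$m\coloneqq\E[N]<\infty$. Let $A=(A(1),\dotsc,A(N))$ be a random vector with
positive entries. In the \emph{weighted Galton-Watson tree} $T$, each vertex
uses an independent copy of $(N,A)$ to determine the number of its children and
their weights. Given $T$, the walk moves to a neighbour with probability
proportional to $1$ for the parent, and to the child's weight for a child. It
is called \emph{$\lambda$-biased} if all weights equal $1/\lambda$. We assume
that the walk is almost surely transient, and impose no other condition on the
weights.

\begin{thm}[Rousselin \cite{R17}]\label{thm:main}
Almost surely, $\harm_T$ is exact-dimensional, with Hausdorff dimension equal
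to the constant
\[
  d\coloneqq\frac{1}{\E[\kappa(T)]}\,
  \E\bigl[-\log\bigl(\harm_T(\Xi_1)\bigr)\,\kappa(T)\bigr],
\]
where $\kappa$ is given by \eqref{eq:kappa}. Moreover,
$d<\log m=\hausd\partial T$ almost surely, except when $N=m$ almost surely and
the walk is $\lambda$-biased for a deterministic $\lambda<m$.
\end{thm}

The proof in \cite{R17}, which follows the plan of \cite{LPP96}, is the only
one we know in this generality. It shows that there are infinitely many
regeneration times and that the shift at these times is mixing, builds a
Rokhlin tower over this shift, proves by the renewal theorem that the tower has
finite mass, and computes a projection of the tower measure to reach $\kappa$.
The strict inequality is then obtained, as in \cite[Theorem~7.1]{LPP95}, by a
comparison with the limit uniform measure. This step needs the Seneta-Heyde
theorem and a lemma on coboundaries of non-integrable functions. For
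$\lambda$-biased walks, the invariant density has a closed form which can be
checked directly \cite{Lin,R18}, but the computation relies on the weights
being constant.

Our proof uses none of these tools. We cut the ray at its last regeneration
point of height at most $n$, which gives a convolution identity. From this
identity we read that $\kappa$ is bounded and, by summing a power series, that
it is invariant. Since $\kappa$ is bounded, it can replace the Seneta-Heyde
limit in the entropy comparison. Integrability is then immediate, and the case
of equality is settled by an essential supremum and a variance.

Several ingredients are borrowed. Regeneration on Galton-Watson trees comes
from \cite{LPP96} and the function $\kappa$ from \cite{R17}, while decomposing
at the last renewal is a classical device. The bound $u_n\leq1$ below is
essentially A\"id\'ekon's \cite[Lemma~2.1]{Aidekon}. The ergodicity argument
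and the idea of proving the drop by concavity of the logarithm are adapted from
\cite[Proposition~5.2 and Theorem~7.1]{LPP95}. We prove all that we use, apart
from textbook probability and the two standard statements on Hausdorff
dimension in Fact~\ref{fact:dim}.

Section~\ref{sec:prelim} sets up the notation and the elementary properties of
$\harm$. The convolution identity and the bounds on $\kappa$ are in
Section~\ref{sec:regen}, and invariance and ergodicity in
Section~\ref{sec:inv}. Section~\ref{sec:drop} completes the proof of the
theorem.

\section{Notations and preliminaries}\label{sec:prelim}

\subsection{Weighted trees}

Vertices are finite words on $\{1,2,\dotsc\}$. The root is the empty word
$\rt$, the height of $x$ is its length $|x|$, its parent is $x_*$, and its
children in the tree $t$ are $x1,\dotsc,x\nu_t(x)$, where
$1\leq\nu_t(x)<\infty$. Each vertex $x\neq\rt$ has a weight
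$A_t(x)\in(0,\infty)$. We attach an extra parent $\rt_*$ to the root; it is
left out of all sums and statements about the vertices of $t$. We write
$x\prec y$ if $x$ is a strict prefix of the finite or infinite word $y$.

For $x\in t$, let $t[x]\coloneqq\{y:xy\in t\}$ be the weighted subtree at $x$,
for which $x_*$ plays the part of the extra parent. Let $t^{\leq x}$ be the
weighted tree $t$ with the strict descendants of $x$ removed, and let
$t^{\leq x}\glue t'$ be the result of grafting a weighted tree $t'$ on it at
$x$. Thus $t=t^{\leq x}\glue t[x]$.

The law of $T$ is denoted by $\GW$, and from now on $(N,A)$ is the copy used by
the root of $T$. The \emph{branching property} will be used in two forms. Given
$(N,A)$, the trees $T[1],\dotsc,T[N]$ are independent with law $\GW$. Given
$\{x\in T\}$, the tree $T[x]$ has law $\GW$ and is independent of $T^{\leq x}$.

\subsection{Boundary and dimension}

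A \emph{ray} of $t$ is an infinite word $\xi$ whose prefix $\xi_n$ of length
$n$ lies in $t$ for every $n$. The set $\partial t$ of rays is a metric space,
two distinct rays being at distance $e^{-n}$ if their longest common prefix has
length $n$. For a Borel probability $\theta$ on $\partial t$, put
$\theta(x)\coloneqq\theta\{\xi:x\prec\xi\}$, and let $\hausd\theta$ be the
infimum of the Hausdorff dimensions of the Borel sets of full measure. We call
$\theta$ \emph{exact-dimensional}, with exponent $\alpha$, if
$-\frac1n\log\theta(\xi_n)\to\alpha$ for $\theta$-almost every $\xi$.

\begin{fact}\label{fact:dim}
If $\theta$ is exact-dimensional with exponent $\alpha$, then
$\hausd\theta=\alpha$ (Billingsley's lemma, see \cite[Section~4]{LPP95}).
Almost surely, $\hausd\partial T=\log m$ (\cite[Proposition~6.4]{Lyons}).
\end{fact}

\subsection{Random walks and harmonic measure}

Under $\Pq^t$, the walk $(X_k)_{k\geq0}$ starts from $\rt$. It steps from $x$
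to $x_*$ and to $xi$ with respective probabilities
\[
  \frac{1}{1+\sum_j A_t(xj)}
  \qquad\text{and}\qquad
  \frac{A_t(xi)}{1+\sum_j A_t(xj)},
\]
and from $\rt_*$ it always steps to $\rt$. The joint law of $T$ and the walk on
it is $\Pa$. Note that the walk on $t$ started from $x$ and stopped at $x_*$
is, after relabelling, the walk on $t[x]$ stopped at $\rt_*$. Put
\[
  \tau_x\coloneqq\inf\{k\geq0:X_k=x\},\qquad
  \tau_*\coloneqq\tau_{\rt_*},\qquad
  \beta(t)\coloneqq\Pq^t(\tau_*=\infty),\qquad
  b\coloneqq\E[\beta(T)].
\]
The walk on $t$ is transient exactly when $\beta(t)>0$, so our assumption is
that $\beta(T)>0$ almost surely. (The standing hypothesis of \cite{R17} is
$\min_{0\leq\alpha\leq1}\E[\sum_iA(i)^\alpha]>1$. This is the criterion of
\cite{LP92} and \cite[Theorem~1.1]{Faraud} for almost sure transience, and it
serves no other purpose.) By the branching property, we may and do restrict
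attention to trees $t$ such that $\beta(t[x])>0$ for all $x\in t$.

On such a tree, for each $n$ the walk eventually stays in the subtree at a
single vertex $\Xi_n$ of height $n$. This defines the ray $\Xi$ and its law
$\harm_t$ under $\Pq^t$. The following properties are well known. The second
one says that $\harm$ is a \emph{flow rule}.

\begin{lem}\label{lem:harm}
\leavevmode
\begin{enumerate}
\item[(a)] Under $\Pq^t$, the ray $\Xi$ and the event $\{\tau_*=\infty\}$ are
  independent.
\item[(b)] If $xy\in t$, then $\harm_t(x)>0$ and
  $\harm_t(xy)=\harm_t(x)\,\harm_{t[x]}(y)$.
\item[(c)] With $C(t)\coloneqq\sum_jA_t(j)\beta(t[j])$, we have, for
  $1\leq i\leq\nu_t(\rt)$,
  \[
    \harm_t(i)=\frac{A_t(i)\beta(t[i])}{C(t)}
    \qquad\text{and}\qquad
    \beta(t)=\frac{C(t)}{1+C(t)}.
  \]
\end{enumerate}
\end{lem}

\begin{proof}
On $\{\tau_*<\infty\}$, the walk starts afresh from $\rt$ at time $\tau_*+1$,
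which proves (a).

For $x\neq\rt$, let $G(x)\in(0,\infty)$ be the expected number of steps from
$x_*$ to $x$. If $xy\prec\Xi$, exactly one of these steps is followed by no
return to $x_*$. Summing over the time of this step, the Markov property and
(a) give
\[
  \harm_t(xy)=G(x)\,\Pq^{t[x]}(\tau_*=\infty,\ y\prec\Xi)
  =G(x)\,\beta(t[x])\,\harm_{t[x]}(y).
\]
In particular $\harm_t(x)=G(x)\beta(t[x])$, and (b) follows. So does the first
formula in (c), because $G(i)/A_t(i)$ does not depend on $i$. The second one is
a rearrangement of the first-step equation
\[
  \Bigl(1+\sum_jA_t(j)\Bigr)\beta(t)
  =\sum_jA_t(j)\Bigl(\beta(t[j])+\bigl(1-\beta(t[j])\bigr)\beta(t)\Bigr).
  \qedhere
\]
\end{proof}

\section{Regeneration Points}\label{sec:regen}

A vertex $x$ is a \emph{regeneration point} if $\tau_x<\infty$ and the walk
never visits $x_*$ after time $\tau_x$. All regeneration points lie on $\Xi$,
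and the root is one of them if and only if $\tau_*=\infty$. Let $R$ be the
least positive height of a regeneration point, and let $\rp_1\coloneqq\Xi_R$.
If there is no such point, put $R\coloneqq\infty$ and $\rp_1\coloneqq\Xi$; we
shall see that this convention is immaterial. The function in
Theorem~\ref{thm:main} is
\begin{equation}\label{eq:kappa}
  \kappa(t)\coloneqq\E\biggl[\,\sum_{y\in T}
  \Pq^{T^{\leq y}\glue t}\bigl(\rp_1\succ y,\ \tau_*=\infty\bigr)\biggr].
\end{equation}

For $n\geq0$, define two measures on weighted trees and a number by
\begin{align*}
  \mu_n(B)&\coloneqq\Pa\bigl(T[\Xi_n]\in B,\ \tau_*=\infty\bigr),\\
  \sigma_n(B)&\coloneqq\Pa\bigl(T[\Xi_n]\in B,\ \tau_*=\infty,\ R>n\bigr),\\
  u_n&\coloneqq\E\biggl[\,\sum_{x\in T,\,|x|=n}\Pq^T(\tau_x<\tau_*)\biggr].
\end{align*}
Each $\mu_n$ has mass $b$, and $\sigma_0=\mu_0$ has density $\beta$ with
respect to $\GW$. Let $\sigma\coloneqq\sum_{n\geq0}\sigma_n$. For $|y|=n$, the
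events $\{\Xi_n=y,\,R>n\}$ and $\{\rp_1\succ y\}$ coincide. Writing
$T=T^{\leq y}\glue T[y]$ and using the branching property, we get
\begin{equation}\label{eq:density}
  \sigma(B)=\E\biggl[\,\sum_{y\in T}\one_B(T[y])\,
  \Pq^T\bigl(\rp_1\succ y,\ \tau_*=\infty\bigr)\biggr]
  =\int_B\kappa\dd\GW .
\end{equation}

The next identity is all we need to know about regeneration.

\begin{lem}\label{lem:conv}
For every $n\geq0$, we have $\mu_n=\sum_{j=0}^nu_j\,\sigma_{n-j}$.
\end{lem}

\begin{proof}
On $\{\tau_*=\infty\}$ the root is a regeneration point, so there is a last
regeneration point $L$ among $\Xi_0,\dotsc,\Xi_n$. Let $x\in T$ have height
$j\leq n$. No strict descendant of $x$ is visited before $\tau_x$. Hence
$\{\tau_*=\infty,\,L=x\}$ occurs if and only if $\tau_x<\tau_*$ and the path
after time $\tau_x$, read in $T[x]$, satisfies $\tau_*=\infty$ and $R>n-j$. By
the strong Markov property,
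\[
  \Pq^T\bigl(T[\Xi_n]\in B,\ \tau_*=\infty,\ L=x\bigr)
  =\Pq^T(\tau_x<\tau_*)\,g(T[x]),
\]
where $g(t)\coloneqq\Pq^t(t[\Xi_{n-j}]\in B,\ \tau_*=\infty,\ R>n-j)$. The
first factor depends only on $T^{\leq x}$, and
$\int g\dd\GW=\sigma_{n-j}(B)$. Take expectations with the branching property,
and sum over $x$.
\end{proof}

\begin{prop}\label{prop:bounds}
We have $b\leq u_n\leq1$ for all $n$, and $0<\beta(T)\leq\kappa(T)\leq1/b$
almost surely.
\end{prop}

\begin{proof}
On $\{\tau_*=\infty\}$, some vertex $x$ of height $n$ satisfies
$\tau_x<\tau_*$, so $u_n\geq b$. Lemma~\ref{lem:conv} gives
$u_n\sigma_0\leq\mu_n$. As $\sigma_0$ and $\mu_n$ both have mass $b>0$, we get
$u_n\leq1$.

Since $\{\Xi_n=x,\,\tau_*=\infty\}\subset\{\tau_x<\tau_*\}$, the branching
property yields
\[
  \mu_n(B)\leq\E\biggl[\,\sum_{x\in T,\,|x|=n}
  \Pq^T(\tau_x<\tau_*)\,\one_B(T[x])\biggr]=u_n\GW(B)\leq\GW(B).
\]
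By Lemma~\ref{lem:conv} again,
$b\,(\sigma_0+\dotsb+\sigma_n)\leq\mu_n\leq\GW$ for every $n$. Therefore
$\sigma_0\leq\sigma\leq\GW/b$, and we conclude by \eqref{eq:density}.
\end{proof}

In particular $\E[R\,\one_{\{\tau_*=\infty\}}]$, which is the mass of $\sigma$,
is finite. So requiring $R<\infty$ in the event $\{\rp_1\succ y\}$ leaves
\eqref{eq:density} unchanged, and alters $\kappa$ only on a $\GW$-null set.

\section{Invariant Measure for the Harmonic Flow Rule}\label{sec:inv}

By Proposition~\ref{prop:bounds}, the normalized density
$\rho\coloneqq\kappa/\E[\kappa(T)]$ is bounded and positive outside a
$\GW$-null set. Let $\Q$ be the probability with density $\rho(T)$ with respect
to $\Pa$; the two have the same null sets. On weighted trees with a marked ray,
let
\[
  \Shift(t,\xi)\coloneqq\bigl(t[\xi_1],\,\xi_1^{-1}\xi\bigr),
\]
where $\xi_n^{-1}\xi$ stands for $\xi$ with its first $n$ letters erased. By
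Lemma~\ref{lem:harm}(b), under $\Pa$ and hence under $\Q$,
\begin{equation}\label{eq:markov}
  \text{given $(T,\Xi_n)$, the ray $\Xi_n^{-1}\Xi$ has law
  $\harm_{T[\Xi_n]}$.}
\end{equation}

\begin{prop}\label{prop:inv}
The law of $(T,\Xi)$ under $\Q$ is invariant under $\Shift$.
\end{prop}

\begin{proof}
For a measure $\mu$ on weighted trees, define the measure $\mu H$ by
\[
  \mu H(B)\coloneqq\int\sum_i\harm_t(i)\,\one_B(t[i])\dd\mu(t).
\]
By \eqref{eq:markov}, it is enough to show that $T[\Xi_1]$ and $T$ have the
same law under $\Q$, that is, $\sigma H=\sigma$. Lemma~\ref{lem:harm}(a) gives
\[
  \mu_n(B)=\E\biggl[\beta(T)\sum_{x\in T,\,|x|=n}
  \harm_T(x)\,\one_B(T[x])\biggr],
\]
so $\mu_{n+1}=\mu_nH$ by Lemma~\ref{lem:harm}(b). For $0<z<1$, put
$U(z)\coloneqq\sum_nu_nz^n<\infty$ and
$\sigma^{(z)}\coloneqq\sum_nz^n\sigma_n$. Lemma~\ref{lem:conv} says that
$\sum_nz^n\mu_n=U(z)\,\sigma^{(z)}$, so the recursion for $\mu_n$ becomes
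\[
  \sigma^{(z)}=\frac{\mu_0}{U(z)}+z\,\sigma^{(z)}H .
\]
As $z\uparrow1$, we have $U(z)\geq b/(1-z)\to\infty$, and monotone convergence
gives $\sigma=\sigma H$.
\end{proof}

\begin{prop}\label{prop:erg}
The law of $(T,\Xi)$ under $\Q$ is ergodic for $\Shift$.
\end{prop}

\begin{proof}
Let $F$ be bounded and measurable with $F\circ\Shift=F$, and put
$h(t)\coloneqq\int F(t,\xi)\dd\harm_t(\xi)$. By \eqref{eq:markov},
$h(T[\Xi_n])=\E_\Q[F(T,\Xi)\mid T,\Xi_n]$. Thus
$\E_\Q|h(T[\Xi_n])-F(T,\Xi)|$ tends to $0$ by martingale convergence. By
Proposition~\ref{prop:inv} it does not depend on $n$, so it vanishes, and
$h(T)=F(T,\Xi)=h(T[\Xi_1])$ almost surely.

Every child of the root has positive harmonic measure, so almost surely
$h(T[i])=h(T)$ for all $i\leq N$. Choose $k\geq2$ with $p_k>0$. Under
$\Pa(\,\cdot\mid N=k)$, the variables $h(T[1])$ and $h(T[2])$ are independent
and equal, hence constant. So $h$ is constant $\GW$-almost everywhere, and
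$F(T,\Xi)$ is almost surely constant.
\end{proof}

\section{The Dimension Drop}\label{sec:drop}

We first treat what will be the case of equality in Jensen's inequality.

\begin{lem}\label{lem:rigid}
Suppose that, almost surely,
\begin{equation}\label{eq:equality}
  m\,\rho(T)\,\harm_T(i)=\rho(T[i])\qquad\text{for all }1\leq i\leq N.
\end{equation}
Then almost surely $N=m$ and $A(1)=\dotsb=A(m)=1/\lambda$, where
$\lambda\coloneqq m(1-b)\in(0,m)$.
\end{lem}

\begin{proof}
We work under $\Pa$. Summing \eqref{eq:equality} over $i$ gives
\begin{equation}\label{eq:sum}
  m\,\rho(T)=\rho(T[1])+\dotsb+\rho(T[N]).
\end{equation}
Let $M\in(0,\infty)$ be the essential supremum of $\rho(T)$, and let $p_k>0$.
Given $N=k$, the right-hand side of \eqref{eq:sum} has essential supremum $kM$,
while the left-hand side is at most $mM$. So $N\leq m=\E[N]$, which forces
$N=m$ almost surely, with $m\geq2$. Taking variances in \eqref{eq:sum} now
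gives $m^2\operatorname{Var}\rho(T)=m\operatorname{Var}\rho(T)$. Hence
$\rho(T)$ is constant, and $\harm_T(i)=1/m$ by \eqref{eq:equality}.

By Lemma~\ref{lem:harm}(c), the products $A(i)\beta(T[i])$ are therefore all
equal. In the identity $\beta(T[1])=A(2)\beta(T[2])/A(1)$, the two sides are
independent, so they are constant, and $\beta=b$ holds $\GW$-almost everywhere.
It follows that all the $A(i)$ are equal. The second formula of
Lemma~\ref{lem:harm}(c) then reads $b=mA(1)b/(1+mA(1)b)$, that is,
$m(1-b)A(1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi(t,\xi)\coloneqq-\log\harm_t(\xi_1)\geq0$, so that
$d=\E_\Q[\varphi(T,\Xi)]$. A probability on $N$ points has entropy at most
$\log N$, and $\rho$ is bounded, so $d\leq\E[\rho(T)\log N]<\infty$. By
Lemma~\ref{lem:harm}(b), Propositions~\ref{prop:inv} and~\ref{prop:erg}, and
Birkhoff's theorem,
\[
  -\frac1n\log\harm_T(\Xi_n)
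  =\frac1n\sum_{k=0}^{n-1}\varphi\circ\Shift^k(T,\Xi)
  \xrightarrow[n\to\infty]{}d
\]
almost surely under $\Q$, hence under $\Pa$. Thus $\harm_T$ is almost surely
exact-dimensional, and $\hausd\harm_T=d$ by Fact~\ref{fact:dim}.

To compare $d$ with $\log m$, consider the positive random variable
\[
  Y\coloneqq\frac{\rho(T[\Xi_1])}{m\,\rho(T)\,\harm_T(\Xi_1)} .
\]
Summing over the values of $\Xi_1$ and using the branching property, we find
\[
  \E_\Q[Y]=\frac1m\,\E\biggl[\,\sum_{i=1}^N\rho(T[i])\biggr]=1 .
\]
Since $\rho$ is bounded, so is $\rho\,|\log\rho|$, and $\log\rho(T)$ is
$\Q$-integrable. By Proposition~\ref{prop:inv}, $\log\rho(T[\Xi_1])$ has the
same law under $\Q$. These two terms cancel in $\E_\Q[\log Y]$, and Jensen's
inequality gives
\[
  d-\log m=\E_\Q[\log Y]\leq\log\E_\Q[Y]=0 .
\]
If equality holds, then $Y=1$ almost surely. As each child of the root has
positive harmonic measure, this is \eqref{eq:equality}, and
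Lemma~\ref{lem:rigid} shows that we are in the exceptional case. In every other
case $d<\log m$, and $\log m=\hausd\partial T$ almost surely by
Fact~\ref{fact:dim}.
\end{proof}

\end{document}
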